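\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\proof}{{\it Proof.$\:\:\:\:$}}
\def\hB{\hspace*{\fill}$\Box$ \\[0.5cm]\noindent}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\id}{{\rm id}}
\newcommand{\lf}{{\rm lf}}
\newcommand{\diag}{{\rm diag}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}

\title{Torsion in lattices and acyclic homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a uniform lattice in a semisimple Lie group. By a theorem of
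J. Fowler, an element of odd prime order prevents $\Gamma$ from being the
fundamental group of a closed rational homology manifold with rationally
acyclic universal covering. We settle the remaining case of $2$-torsion: such a
homology manifold exists if and only if $\Gamma$ is torsion-free.
The second section sets up signatures with bounded control. In the third section
we extract from them an obstruction in $\Z/2\Z$ and prove a fixed point theorem
which contains this result. In the last section we show by surgery that over
$\F_\ell$, $\ell$ odd, the obstruction excludes exactly the right finite groups.
A finite group $F$ lies in a uniform lattice which is the fundamental group of a
closed manifold with $\F_\ell$-acyclic universal covering if and only if $|F|$
is prime to $2\ell$ and $\ell$ has odd order modulo $|F|$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a discrete group acting properly, cocompactly and isometrically
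on a Hadamard manifold $X$. Examples are the crystallographic groups and the
uniform lattices in semisimple Lie groups. The latter Lie groups are always
assumed to have finite centre and finitely many components. Let $k$ be either
$\Q$ or the field $\F_\ell$ for an odd prime $\ell$. We call a space
$k$-aspherical if its universal covering has the $k$-homology of a point.

If $\Gamma$ is torsion-free, then $\Gamma\backslash X$ is a closed aspherical
manifold. If $\Gamma$ has torsion, then the quotient is only an orbifold, but
$\Gamma$ still satisfies Poincar\'e duality over $\Q$. So one may ask whether
$\Gamma$ is the fundamental group of a closed $\Q$-aspherical manifold, or at
least of a closed $\Q$-aspherical $\Q$-homology manifold. This is a variant of
M. Davis' question on the realization of Poincar\'e duality groups over a ring
\cite{Da}; see \cite{We} for the context. Homology manifolds in this paper are
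Euclidean neighbourhood retracts (ENRs), and need not be triangulable.

The problem was studied by Fowler. In \cite{Fo09} he proves that the answer is
negative for uniform lattices which contain an element of prime order
$p\neq 2$. In \cite{Fo12} he shows that the finiteness obstruction does not
explain this: if suitable Euler characteristics of fixed point sets vanish,
then $\Gamma$ acts freely and cocompactly on a $\Q$-acyclic complex. To our
knowledge the case of $2$-torsion has remained open.

The usual invariants do not decide this case. Consider a closed hyperbolic
manifold of odd dimension with an orientation preserving isometric involution.
The fixed point set has odd dimension, so its Euler characteristic is zero. Its
contribution to the equivariant $L$-class is a multiple of the Euler class of
its normal bundle. This bundle is flat, so the contribution vanishes rationally
as well.

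Our first result, Corollary \ref{rational}, answers the question for all
$\Gamma$:
\begin{quote}
$\Gamma$ is the fundamental group of a closed $\Q$-aspherical $\Q$-homology
manifold if and only if $\Gamma$ is torsion-free.
\end{quote}
It is a consequence of a fixed point theorem, Theorem \ref{fix}. If $\Gamma$
acts properly and cocompactly on an oriented $\Q$-acyclic $\Q$-homology manifold
$Y$, then every element of prime order has a fixed point in $Y$. The proof does
not use \cite{Fo09}, and $\Gamma$ need not have a torsion-free subgroup of
finite index.

The idea is the following. Let $P\subseteq\Gamma$ have prime order, and consider
a slice transverse to the fixed point set $X^P$. Its equivariant Euler
characteristic is not a bounded homotopy invariant of $X$. But Poincar\'e
duality makes it one modulo classes of the form $x\pm x^*$. What is left is the
parity of the multiplicities of the self-dual representations of $P$. A free
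action forces all these parities to agree. On the slice of $X$ they do not,
since there is a single fixed point.

This argument also works over $\F_\ell$, provided that $P$ has a non-trivial
self-dual irreducible representation. Our second result, Theorem \ref{class},
shows that this proviso cannot be weakened:
\begin{quote}
A finite group $F$ is contained in a uniform lattice which is the fundamental
group of a closed $\F_\ell$-aspherical manifold if and only if $|F|$ is prime to
$2\ell$ and $\ell$ has odd order modulo $|F|$.
\end{quote}
The lattices can be taken in $SO_0(n,1)$, and the manifolds are smooth. For
example, $\Z/3\Z$ occurs over $\F_7$ but not over $\F_5$. Every group of odd
order occurs for infinitely many $\ell$. A group of even order occurs over no
field at all, since in characteristic two it is excluded by Smith theory. We do
not treat odd torsion in characteristic two, and over $\F_\ell$ we do not decide
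the question for each individual lattice.

The tools are known ones. Bounded $K$- and $L$-theory is due to Pedersen--Weibel
\cite{PW85}, \cite{PW89}, Ranicki \cite{Ra92} and Ferry--Pedersen \cite{FP}.
Its equivariant version was used by Hambleton--Pedersen \cite{HP} to construct
and obstruct group actions. The passage from $X$ to a tangent space by the
inverse of the exponential map is familiar from the Novikov conjecture, see
\cite{FW}. That a free action bounds after enlarging the ambient representation
is the principle behind localization in equivariant bordism \cite{tD}. In the
last section we use the homology surgery of Cappell--Shaneson \cite{CS}, and we
compute the obstruction from a permutation form as in Dress' induction theory
\cite{Dr}.

\section{Bounded signatures}

\subsection{Modules over a metric space}

In this section $P$ is a finite group whose order is invertible in $k$. Homology
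and cohomology have coefficients in $k$.

Let $Z$ be a proper metric space with an isometric action of $P$. A module over
$Z$ is a $kP$-module with a decomposition $A=\bigoplus_{z\in Z}A_z$ such that
$gA_z=A_{gz}$. A morphism is a $kP$-linear map for which there is an $r$ such
that each $A_z$ is mapped to $\bigoplus_{d(z,w)\le r}A'_w$. An element is
supported in $B\subseteq Z$ if it lies in $\bigoplus_{z\in B}A_z$. The module is
locally finite if this space is finite-dimensional for all bounded $B$. The
locally finite modules form an additive category $\cC(Z)$ with the involution
$A^*:=\bigoplus_z A_z^*$.

We also admit direct summands $eA$, where $e$ is an idempotent morphism. All
complexes are bounded below, and chain maps and chain homotopies consist of
morphisms. A complex is called perfect if it is chain equivalent to a finite
complex of summands of locally finite modules. A homotopy retract of a perfect
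complex is perfect \cite{Ra85}.

Let $L_n(Z):=L_n^p(\cC(Z))$ be the cobordism group of perfect $n$-dimensional
symmetric Poincar\'e complexes. Since $2$ is invertible in $k$, symmetric and
quadratic $L$-theory coincide. These groups are functorial for proper
equivariant Lipschitz maps.

We call a complex locally acyclic if for all $j$ and $R$ there is an $R'$ with
the following property. Every $j$-cycle supported in a ball of radius $R$ bounds
a chain supported in the concentric ball of radius $R'$.

\begin{lem}\label{acyc}
A locally acyclic complex is contractible. In particular, a chain map with
locally acyclic mapping cone is a chain equivalence.
\end{lem}
\proof
We first ignore $P$ and construct a contraction $s$ by induction on the degree.
Let $eA$ be the module in degree $j$, and choose a basis of each $A_z$. For a
basis vector $a\in A_z$ the cycle $ea-s\partial ea$ is supported in a ball about
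$z$ whose radius is independent of $a$ and $z$. It therefore bounds a chain
$t(a)$ supported in a concentric ball of uniform radius. In degree $j$ we let
$s$ be the restriction of the linear map $t$ to $eA$. Finally we replace $s$ by
$|P|^{-1}\sum_{g\in P}gsg^{-1}$.
\hB

\subsection{The signature of a homology manifold}

A $k$-homology $n$-manifold is an ENR $Y$ such that $H_*(Y,Y\setminus\{y\})$ is
one-dimensional and concentrated in degree $n$ for all $y\in Y$. An orientation
is a class $[Y]\in H_n^{\lf}(Y)$ in locally finite homology which generates all
these groups. Thus a non-zero multiple of an orientation is again one. The local
homology sheaf is locally constant \cite{Br69}, so a simply connected homology
manifold is orientable. For every open subset $O$ of an oriented homology
manifold the cap product is an isomorphism (\cite{Br97}, V.9)
\begin{equation}\label{pd}
\cap[Y]:H_c^{n-j}(O)\stackrel{\cong}{\longrightarrow}H_j(O)\ .
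\end{equation}

For a $P$-space $Y$ and a continuous equivariant map $\psi:Y\to Z$ let
$S(Y,\psi)$ be the complex spanned by the small singular simplices, i.e.\ those
whose image under $\psi$ has diameter at most one. We place a simplex at the
image of its first vertex. Subdivision does not enlarge the image of a simplex.
So the chain homotopy type over $Z$ does not change if we require in addition
that the simplices are subordinate to an invariant open covering. If $Y$ is
equivariantly triangulated by small simplices, then we can equally use the
simplicial chains.

Assume now that $Y$ is an oriented homology $n$-manifold, that $P$ preserves
$[Y]$, and that $\psi$ is proper. We represent $[Y]$ by a locally finite cycle
of small simplices, which we make invariant by averaging. The symmetric
construction \cite{Ra80}, i.e.\ the Alexander--Whitney diagonal, turns this
cycle into a symmetric structure on $S(Y,\psi)$. Its duality map is the cap
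product. The following facts are standard for integer coefficients (compare
\cite{FP}). We include the proof in the form that we need.

\begin{prop}\label{sig}
\begin{enumerate}
\item $S(Y,\psi)$ is a perfect Poincar\'e complex. It thus defines a class
$\sigma(Y,\psi)\in L_n(Z)$.
\item If $\lambda:Z\to Z'$ is proper, equivariant and $1$-Lipschitz, then
$\lambda_*\sigma(Y,\psi)=\sigma(Y,\lambda\circ\psi)$.
\item If $\psi$ extends to a proper equivariant map
$\Psi:Y\times[0,\infty)\to Z$, then $\sigma(Y,\psi)=0$.
\end{enumerate}
\end{prop}
\proof
We embed $Y$ as a closed subset of a Euclidean space. It is a retract of a
closed polyhedral neighbourhood $K$, and after shrinking $K$ the retraction $r$
is proper. We triangulate $K$ by simplices which are small for $\psi\circ r$.
The simplicial chain complex is finite-dimensional and locally finite over $Z$.
Since $S(Y,\psi)$ is a retract of $S(K,\psi\circ r)$, it is perfect if we forget
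the action. Hence the induced complex $kP\otimes S(Y,\psi)$ is perfect in the
equivariant sense. The map $g\otimes c\mapsto gc$ has the section
$c\mapsto|P|^{-1}\sum_g g\otimes g^{-1}c$. So $S(Y,\psi)$ is perfect.

Let $D$ be a finite complex of summands of locally finite modules which is
equivalent to $S(Y,\psi)$. Let $S_c^*$ be the complex of compactly supported
cochains on the small simplices. By transposition we get a chain equivalence
between $D^*$ and $S_c^*$ in which all maps and homotopies move supports by a
bounded amount. It therefore suffices to check local acyclicity for the cone of
$\cap[Y]:S_c^{n-*}\to S(Y,\psi)$. Let $O$ be the preimage of an open ball of
radius $R+2$. The cochains with compact support in $O$ and the chains in $O$
form a subcomplex of this cone, which is acyclic by (\ref{pd}). It contains all
elements supported in the concentric ball of radius $R$. So the cone is locally
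acyclic, and Lemma \ref{acyc} proves 1.

Assertion 2 holds since a simplex which is small for $\psi$ is small for
$\lambda\circ\psi$, and the resulting inclusion of complexes is an equivalence
over $Z'$.

For 3 note that $Y\times[0,\infty)$ is an ENR, so that
$S(Y\times[0,\infty),\Psi)$ is perfect by the argument above. Let $O$ be open in
$Y\times[0,\infty)$, and put $\partial O:=O\cap(Y\times\{0\})$. The inclusion
$O\setminus\partial O\to O$ is a homotopy equivalence. Hence (\ref{pd}) for
$Y\times\R$ gives $H_c^{n+1-j}(O,\partial O)\cong H_j(O)$. As before we conclude
that $S(Y,\psi)\to S(Y\times[0,\infty),\Psi)$ is a Poincar\'e pair. It is a
null-cobordism of $S(Y,\psi)$.
\hB

\subsection{Acyclic homology manifolds}

Let $\Gamma$ and $X$ be as in the introduction, and let $P\subseteq\Gamma$.

\begin{prop}\label{compare}
Let $\Gamma$ act properly and cocompactly on an oriented $k$-acyclic
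$k$-homology $n$-manifold $Y$. Then $n=\dim(X)$, and there is a proper
$\Gamma$-map $f:Y\to X$ such that $f_*[Y]$ is an orientation of $X$. If $P$
preserves the orientation of $X$, then it preserves $[Y]$. In this case
$$\sigma(Y,f)=\sigma(X,\id)\in L_n(X)\ ,$$
where $X$ is oriented by $f_*[Y]$.
\end{prop}
\proof
Choose $x_0\in X$ and a compactly supported continuous function
$u:Y\to[0,1]$ with $\sum_{\gamma}u(\gamma^{-1}y)=1$ for all $y$. Let $f(y)$ be
the barycentre of the measure $\sum_\gamma u(\gamma^{-1}y)\delta_{\gamma x_0}$.
The map $f$ is continuous and equivariant. It is proper because both actions
are proper and cocompact.

Let $K\subseteq Y$ be compact. Since $Y$ is an ENR, the inclusion of $K$ into a
larger compact set factors through a finite polyhedron. So the image of the
reduced homology of $K$ in that set is finite-dimensional. As $Y$ is acyclic,
this image dies in a still larger compact set. By cocompactness we obtain for
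each $R$ an $R'$ such that, for all $x\in X$, the reduced homology of
$f^{-1}(B(x,R))$ dies in $f^{-1}(B(x,R'))$. Moreover, balls in $X$ are
contractible, and every point of $X$ is at bounded distance from $f(Y)$. These
three facts show that the cone of $f_*:S(Y,f)\to S(X,\id)$ is locally acyclic.
By Lemma \ref{acyc} the map $f_*$ is a chain equivalence over $X$.

Morphisms extend to locally finite chains. Therefore
$f_*:H_n^{\lf}(Y)\to H_n^{\lf}(X)$ is an isomorphism, and it commutes with the
action of $P$. This gives the assertions about the dimension and the
orientations. The last assertion follows from the naturality of the symmetric
construction.
\hB

\section{The parity obstruction}

\subsection{Admissible primes}

\begin{ddd}
A prime $p$ is $k$-admissible if $k=\F_\ell$, $p\notin\{2,\ell\}$, and $\ell$
has odd order modulo $p$. A finite group is $k$-admissible if all prime divisors
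of its order are.
\end{ddd}

In particular, no prime is $\Q$-admissible. From now on in this section, $P$ is
cyclic of prime order $p$, and $p$ is invertible in $k$.

\begin{lem}\label{selfdual}
If $p$ is not $k$-admissible, then $P$ has a non-trivial irreducible
representation $\tau$ over $k$ such that $\tau\cong\tau^*$.
\end{lem}
\proof
For $p=2$ we take the sign representation, and for $k=\Q$ the cyclotomic field
of $p$-th roots of unity. The irreducible representations over $\F_\ell$
correspond to the orbits of multiplication by $\ell$ on $\Z/p\Z$, and duality is
multiplication by $-1$. If $\ell$ has even order modulo $p$, then $-1$ is a
power of $\ell$, and all of them are self-dual.
\hB

\subsection{The $K$-theory of a free representation}

By the $K$-theory of an additive category we mean the non-connective $K$-theory
of its idempotent completion. Let $E\neq0$ be an orthogonal representation of
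$P$ which is free outside the origin.

\begin{lem}\label{kth}
We have $K_j(\cC(E))=0$ for $j<0$. Placing a module at the origin induces an
isomorphism
$$K_0(kP)/\Z[kP]\stackrel{\cong}{\longrightarrow}K_0(\cC(E))\ .$$
The class of a locally finite module supported in $E\setminus\{0\}$ is zero.
\end{lem}
\proof
Let $A$ be locally finite and supported in $E\setminus\{0\}$, and let $A(i)$ be
obtained by moving it radially outwards by the distance $i$. Then
$A':=\bigoplus_{i\ge0}A(i)$ is locally finite, and $A'\cong A\oplus A'$. This
proves the last assertion. In particular $[kP]$ maps to zero.

The objects with bounded support form a subcategory which is equivalent to the
category of finite-dimensional $kP$-modules. It defines a Karoubi filtration of
$\cC(E)$. In the quotient category $\cG$ two morphisms are identified if they
agree outside a bounded set. There is a long exact sequence \cite{PW89},
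\cite{CP97}
\begin{equation}\label{les}
\dots\to K_{j+1}(\cG)\to K_j(kP)\to K_j(\cC(E))\to K_j(\cG)\to\dots\ .
\end{equation}

For given $r$, the projection $E\to P\backslash E$ is isometric on all balls of
radius $r$ which are far enough from the origin. Passing to coinvariants thus
identifies $\cG$ with the analogous quotient of $\cC(P\backslash E)$, formed for
the trivial group. The space $P\backslash E$ is bi-Lipschitz equivalent to the
open cone over the connected finite polyhedron $L:=P\backslash S(E)$. By the
main theorem of \cite{PW89},
$$K_j(\cC(P\backslash E))\cong\tilde H_{j-1}(L;{\bf K}(k))\ ,$$
where ${\bf K}(k)$ is the non-connective $K$-theory spectrum of $k$. A field has
no negative $K$-groups, so these groups vanish for $j\le1$. The analogue of
(\ref{les}) for $P\backslash E$ now gives $K_1(\cG)\cong K_0(k)\cong\Z$ and
$K_j(\cG)=0$ for $j\le0$.

The semisimple ring $kP$ has no negative $K$-groups either. So (\ref{les}) shows
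the vanishing statement, and that $K_0(kP)\to K_0(\cC(E))$ is surjective with
cyclic kernel. This kernel contains the indivisible element $[kP]$, and is
therefore generated by it.
\hB

\subsection{The signature of a linear subspace}

Let $\bB$ be an additive $k$-linear category with involution, and let
$\cC_\Z(\bB)$ be the category of $\Z$-indexed families of objects of $\bB$ and
bounded morphisms. We use the following two theorems.
\begin{itemize}
\item $K_j(\cC_\Z(\bB))\cong K_{j-1}(\bB)$ for all $j$, see \cite{PW85}.
\item Splitting along $0\in\Z$ gives an isomorphism
$L^h_{m+1}(\cC_\Z(\bB))\cong L^p_m(\bB)$. It takes the product of a Poincar\'e
complex $C$ with the chain complex of $\R$ to $C$, see \cite{Ra92}, \S14, and
\cite{CP95}.
\end{itemize}
If $K_{-1}(\bB)=0$, then $K_0(\cC_\Z(\bB))=0$, and the groups $L^h$ and $L^p$ of
$\cC_\Z(\bB)$ agree. In this case we obtain an isomorphism
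\begin{equation}\label{split}
L^p_{m+1}(\cC_\Z(\bB))\stackrel{\cong}{\longrightarrow}L^p_m(\bB)\ .
\end{equation}

\begin{prop}\label{linear}
Assume that $p$ is not $k$-admissible. Let $W$ be an $n$-dimensional orientation
preserving orthogonal representation of $P$. Let $U\neq0$ be an orthogonal
representation which is free outside the origin, and let $i:W\to W\oplus U$ be
the inclusion. Then for every $k$-orientation of $W$
$$\sigma(W,i)\neq0\in L_n(W\oplus U)\ .$$
\end{prop}
\proof
We write $W=\R^a\oplus V$, where $\R^a$ is the fixed subspace. Since $p$ is
prime, $E:=V\oplus U$ is free outside the origin. Put $\bB_0:=\cC(E)$ and
$\bB_{r+1}:=\cC_\Z(\bB_r)$. By Lemma \ref{kth} we have
$K_{-1}(\bB_r)\cong K_{-1-r}(\bB_0)=0$ for all $r$. Grouping the summands of a
module according to the integer parts of the first $a$ coordinates defines a
functor $\cC(\R^a\oplus E)\to\bB_a$ which preserves the involutions. Applying
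(\ref{split}) $a$ times we get a homomorphism
$$\partial:L_n(W\oplus U)\to L_n^p(\bB_a)\cong L_{n-a}(E)\ .$$
By the Eilenberg--Zilber theorem the symmetric complex of $W$ is the product of
that of $V$ with $a$ copies of that of $\R$. Hence
$$\partial\sigma(W,i)=\sigma(V,i_V)\ ,$$
where $i_V:V\to E$ is the inclusion and $V$ carries a suitable $k$-orientation.

Let $\tau$ be as in Lemma \ref{selfdual}. For a finite-dimensional $kP$-module
$A$ let $m_1(A)$ and $m_\tau(A)$ be the multiplicities of the trivial
representation and of $\tau$. Both are equal to one for $A=kP$. By Lemma
\ref{kth} the difference $m_1-m_\tau$ therefore induces a homomorphism
$$\iota:K_0(\cC(E))\to\Z/2\Z\ .$$
It satisfies $\iota(x^*)=\iota(x)$, since both representations are self-dual.

A perfect complex $C$ has an Euler characteristic $\chi(C)\in K_0(\cC(E))$. If
$C\to D$ is an $(m+1)$-dimensional Poincar\'e pair, then its cone is equivalent
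to $D^{m+1-*}$. Thus $\chi(C)=\chi(D)\pm\chi(D)^*$ and $\iota(\chi(C))=0$. It
follows that $\iota\circ\chi$ is a homomorphism $L_{n-a}(E)\to\Z/2\Z$.

We evaluate it on $\sigma(V,i_V)$ using an equivariant triangulation of $V$ by
small simplices, each placed at its barycentre. The origin is a vertex, and the
other simplices span modules supported in $E\setminus\{0\}$. By Lemma \ref{kth}
the Euler characteristic is the class of the trivial representation at the
origin. So $\iota(\chi(\partial\sigma(W,i)))=1$.
\hB

\subsection{The fixed point theorem}

\begin{theorem}\label{fix}
Let $\Gamma$ act properly, cocompactly and isometrically on a Hadamard manifold
$X$. Let $\Gamma$ also act properly and cocompactly on an oriented $k$-acyclic
$k$-homology manifold $Y$. If the order of $g\in\Gamma$ is a prime which is not
$k$-admissible, then $g$ has a fixed point in $Y$.
\end{theorem}
\proof
Let $p$ be the order of $g$. If $p$ is the characteristic of $k$, then the
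assertion is Smith's fixed point theorem (\cite{Br72}, Ch.\ III). So let $p$ be
invertible in $k$, and assume that $P:=\langle g\rangle$ acts freely on $Y$.
Replacing $(\Gamma,X,Y,g)$ by
$(\Gamma\times\Gamma,X\times X,Y\times Y,(g,g))$ we can assume that $P$
preserves the orientation of $X$.

By Cartan's theorem $P$ fixes a point $x\in X$. Put $W:=T_xX$ and
$\lambda:=\exp_x^{-1}:X\to W$. This map is a $P$-equivariant diffeomorphism. It
is $1$-Lipschitz since the curvature is non-positive.

The quotient $P\backslash Y$ is metrizable and finite-dimensional. Hence the
covering $Y\to P\backslash Y$ is induced from a lens space. In other words, for
large $N$ there is an equivariant map $h:Y\to S(U)$, where $U:=\C^N$ and $g$
acts on $U$ by multiplication by a primitive $p$-th root of unity. Let
$i:W\to W\oplus U$ be the inclusion, and let $f:Y\to X$ be as in Proposition
\ref{compare}. That proposition and Proposition \ref{sig}.2 give
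$$\sigma(Y,i\circ\lambda\circ f)=\sigma(X,i\circ\lambda)=\sigma(W,i)\ ,$$
where $W$ is oriented by $\lambda_*f_*[Y]$. The right-hand side is non-zero by
Proposition \ref{linear}.

On the other hand, the map
$$\Psi:Y\times[0,\infty)\to W\oplus U\ ,\quad
\Psi(y,s):=(\lambda(f(y)),\,s\,h(y))$$
is equivariant and extends $i\circ\lambda\circ f$. It is proper since
$\lambda\circ f$ is proper and $\|s\,h(y)\|=s$. By Proposition \ref{sig}.3 the
left-hand side vanishes. This is a contradiction.
\hB

\begin{kor}\label{rational}
Let $\Gamma$ act properly, cocompactly and isometrically on a Hadamard manifold,
e.g.\ let $\Gamma$ be a uniform lattice in a semisimple Lie group. Then $\Gamma$
is the fundamental group of a closed $\Q$-aspherical $\Q$-homology manifold if
and only if it is torsion-free.
\end{kor}
\proof
If $\Gamma$ is torsion-free, then we take $\Gamma\backslash X$. Conversely, the
universal covering of such a homology manifold is orientable and $\Q$-acyclic,
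and $\Gamma$ acts freely, properly and cocompactly on it. By Theorem \ref{fix}
the group $\Gamma$ has no element of prime order.
\hB

\section{Realization of admissible groups}

\subsection{The regular representation}

Until the end of Subsection \ref{surgery} we assume that $k=\F_\ell$ and that
$F$ is a $k$-admissible finite group. Equivalently, $|F|$ is prime to $2\ell$
and $\ell$ has odd order modulo $|F|$. Indeed, the orders of $\ell$ modulo $p$
and modulo $p^r$ differ by a power of $p$.

Let $\epsilon:kF\to k$ be the augmentation, and put $\nu:=\sum_{g\in F}g$ and
$\theta:=\sum_{g\in F}g\otimes g$. We consider $kF$ as a left module.

\begin{lem}\label{regular}
There is a decomposition of $kF$-modules $\ker(\epsilon)=T\oplus T'$ such that
$$\theta=|F|^{-1}\,\nu\otimes\nu+\theta'\ ,\quad
\theta'\in(T\otimes T')\oplus(T'\otimes T)\ .$$
\end{lem}
\proof
Over the algebraic closure of $k$ an irreducible representation of $F$ splits
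into one Frobenius orbit of irreducible representations. The length of this
orbit divides the order of $\ell$ modulo $|F|$, so it is odd. If the
representation is self-dual, then duality is an involution of the orbit and must
fix one of its members. The Brauer character of this member is a real
irreducible character of a group of odd order. By Burnside's theorem it is
trivial.

The non-trivial irreducible representations over $k$ thus come in pairs of
distinct dual representations. We choose one member of each pair. Let $T$ be the
sum of the corresponding isotypic components of $kF$, and let $T'$ be the sum of
the remaining non-trivial ones. The invariant tensor
$\theta':=\theta-|F|^{-1}\nu\otimes\nu$ is annihilated by $\epsilon\otimes1$ and
$1\otimes\epsilon$. It has no components in $T\otimes T$ and $T'\otimes T'$,
since these modules have no non-zero invariants.
\hB

\subsection{A finite model}

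In this subsection and the next, $X$ is any contractible smooth manifold of odd
dimension $n\ge5$. We assume that $\Gamma$ acts smoothly, properly and
cocompactly on $X$ and preserves the orientation. We further assume that there
is a surjection $q:\Gamma\to F$ with torsion-free kernel $\Gamma'$. Then
$M:=\Gamma'\backslash X$ is a closed oriented aspherical manifold with an action
of $F$.

Put $\Lambda:=k\Gamma$. We choose an $F$-equivariant triangulation of $M$
\cite{Il} in which a simplex is fixed pointwise by its stabilizer, and lift it
to $X$. Let $C(X)$ be the simplicial chain complex with coefficients in $k$. The
finite subgroups of $\Gamma$ inject into $F$, so $C(X)$ is a finite projective
resolution of $k$ over $\Lambda$.

\begin{lem}\label{euler}
For every finite-dimensional $kF$-module $A$ the Euler characteristic of
$C(X)\otimes A$ vanishes in $K_0(\Lambda)$. Here $\Gamma$ acts diagonally.
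\end{lem}
\proof
An orbit of $j$-simplices with stabilizer $\Gamma_0$ contributes
$(-1)^j[\Lambda\otimes_{k\Gamma_0}A]$. This class depends only on the conjugacy
class of $\Gamma_0$, which is constant on each component of an orbit type
stratum of $\Gamma\backslash X=F\backslash M$. So it suffices to show that each
such component has compactly supported Euler characteristic $\chi_c=0$.

Let $H\subseteq F$ be a subgroup and $Z$ a component of $M^H$. Since $|F|$ is
odd, all fixed point sets in $M$ are closed manifolds of odd dimension. The set
$Z^\circ\subseteq Z$ of points with stabilizer exactly $H$ is the complement of
the sets $Z\cap M^{H'}$ for $H'\supsetneq H$. These sets and all their
intersections have Euler characteristic zero. Hence $\chi_c(Z^\circ)=0$. If
$Z^\circ$ is not empty, then it is connected, since the removed sets have
codimension at least two. Every component of a stratum is the quotient of some
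$Z^\circ$ by a free action of a subgroup of $N_F(H)/H$.
\hB

\begin{lem}\label{model}
There is a finite connected CW-complex $B$ with fundamental group $\Gamma$ whose
universal covering is $k$-acyclic and $(n+1)$-connected.
\end{lem}
\proof
Since $\Gamma'$ has a finite classifying space, $\Gamma$ has one with finite
skeleta. Let $B_0$ be its $N$-skeleton, where $N:=n+2$. The reduced homology of
the universal covering $\tilde B_0$ is concentrated in degree $N$. Comparing the
cellular chain complex with $C(X)$ by Schanuel's lemma we see that
$H_N(\tilde B_0;k)$ is a finitely generated projective $\Lambda$-module. It is
stably free by Lemma \ref{euler} for $A=k$. After wedging $B_0$ with finitely
many $N$-spheres it is free. By the Hurewicz theorem
$\pi_N(B_0)\to H_N(\tilde B_0;\F_\ell)$ is surjective. We obtain $B$ by
attaching $(N+1)$-cells along lifts of a basis.
\hB

\subsection{Homology surgery}\label{surgery}

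We recall the odd-dimensional theorem of Cappell and Shaneson for the surjection
$\Z\Gamma\to\Lambda$, see \cite{CS}, Ch.\ I, \S2, and \cite{Ra81} for the chain
complex description of the obstruction. Let $c:M\to B$ be a map from a closed
oriented smooth manifold of odd dimension $n\ge5$ to a finite connected complex
with fundamental group $\Gamma$. Assume that $TM$ is stably the pull-back of a
vector bundle over $B$, and that the cap product with $c_*[M]$ is a chain
equivalence $C^{n-*}(B;\Lambda)\to C_*(B;\Lambda)$. The symmetric complex of $M$
over $\Lambda$ is then the sum of that of $(B,c_*[M])$ and a Poincar\'e complex,
the kernel of $c$. Since $2$ is invertible in $\Lambda$, the surgery obstruction
is the class of the kernel in $L_n^h(\Lambda)$. If it vanishes, then $c$ is
bordant to a map from a closed connected smooth manifold which induces
isomorphisms on fundamental groups and on homology with coefficients in
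$\Lambda$.

\begin{theorem}\label{real}
Under the assumptions of the preceding subsection, $\Gamma$ is the fundamental
group of a closed smooth $k$-aspherical $n$-manifold.
\end{theorem}
\proof
Let $B$ be as in Lemma \ref{model}. Since $\tilde B$ is $(n+1)$-connected, the
inclusion $\Gamma'\to\Gamma$ is induced by a map $c:M\to B$. The pull-back of
$\tilde B$ to $M$ is $\Gamma\times_{\Gamma'}X\cong X\times F$ with the diagonal
action. We choose a $\Gamma$-map $b:\tilde B\to X$. The action on $X\times F$ is
free and $X$ is contractible, so the composition
$$X\times F\to\tilde B\stackrel{b}{\to}X$$
is equivariantly homotopic to the projection. In particular $TM$ is the
pull-back of the vector bundle $\Gamma\backslash b^*TX$ over $B$. Moreover, $b$
induces a map between projective resolutions of $k$, and thus a chain
equivalence over $\Lambda$. On the level of $\Lambda$-chain complexes we can
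therefore identify $c$ with
$$1\otimes\epsilon:C(X)\otimes kF\to C(X)\ .$$

Tensoring with $\nu$ induces the transfer
$H_n(\Gamma\backslash X;k)\to H_n(M;k)$. Its image consists of the $F$-invariant
classes, so $[M]$ is the transfer of some class $z$. The symmetric construction
is natural for all $\Gamma$-spaces. It associates with $z$ a symmetric structure
$\phi$ on $C(X)$. The diagonal of the discrete space $F$ sends $\nu$ to
$\theta$. Hence the symmetric structure of $M$ is $\phi\otimes\theta$, and by
Lemma \ref{regular} the symmetric complex of $M$ is the orthogonal sum
$$\big(C(X)\otimes k\nu,\ |F|^{-1}\phi\otimes\nu\otimes\nu\big)\ \oplus\
\big(C(X)\otimes(T\oplus T'),\ \phi\otimes\theta'\big)\ .$$
Both summands are Poincar\'e complexes, since their sum is one. The map
$1\otimes\epsilon$ is an isomorphism on the first summand and annihilates the
second. By naturality the first summand is the symmetric complex of
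$(B,c_*[M])$. So the duality assumption holds, and the second summand is the
kernel of $c$.

The structure $\phi\otimes\theta'$ only pairs $C(X)\otimes T$ with
$C(X)\otimes T'$. The projection onto $C(X)\otimes T$ is therefore a
null-cobordism of the kernel. By Lemma \ref{euler} the complex $C(X)\otimes T$
is equivalent to a finite complex of finitely generated free modules. Thus the
kernel vanishes in $L_n^h(\Lambda)$. The theorem of Cappell and Shaneson gives a
closed smooth manifold with fundamental group $\Gamma$ whose universal covering
has the $k$-homology of $\tilde B$.
\hB

\subsection{The classification}

We again allow $k=\Q$.

\begin{theorem}\label{class}
For a finite group $F$ the following are equivalent.
\begin{enumerate}
\item $F$ is $k$-admissible.
\item For every odd $n\ge\max(5,|F|)$ the group $F$ is contained in a uniform
lattice of $SO_0(n,1)$ which is the fundamental group of a closed smooth
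$k$-aspherical $n$-manifold.
\item $F$ is contained in a group which acts properly, cocompactly and
isometrically on a Hadamard manifold, and which acts freely, properly and
cocompactly on an oriented $k$-acyclic $k$-homology manifold.
\end{enumerate}
\end{theorem}
\proof
Passing to the universal covering shows that 2 implies 3. By Theorem \ref{fix},
3 implies 1.

Assume 1. Let $\Gamma_1$ be the group of matrices over $\Z[\sqrt2]$ in the
identity component of the orthogonal group of the form
$$-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2\ .$$
It is a uniform lattice in $SO_0(n,1)$. By Minkowski's lemma the kernel
$\Gamma'$ of reduction modulo $3$ is torsion-free. If $k=\Q$, then $F$ is
trivial, and we take $\Gamma'$.

Otherwise we let $F$ permute $|F|$ of the coordinates $x_1,\dots,x_n$ by its
regular action. These permutations are even since $|F|$ is odd, so
$F\subseteq\Gamma_1$. The group $\Gamma:=\Gamma'F\cong\Gamma'\rtimes F$ is a
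uniform lattice which contains $F$. It maps onto $F$ with torsion-free kernel.
Theorem \ref{real}, applied to its action on hyperbolic $n$-space, gives 2.
\hB

\begin{thebibliography}{PW89}

\bibitem[Br69]{Br69}
G.~E. Bredon.
\newblock Wilder manifolds are locally orientable.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 63:1079--1081, 1969.

\bibitem[Br72]{Br72}
G.~E. Bredon.
\newblock {\em Introduction to compact transformation groups}.
\newblock Academic Press, New York, 1972.

\bibitem[Br97]{Br97}
G.~E. Bredon.
\newblock {\em Sheaf theory}, volume 170 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, second edition, 1997.

\bibitem[CP95]{CP95}
G. Carlsson and E.~K. Pedersen.
\newblock Controlled algebra and the Novikov conjectures for $K$- and $L$-theory.
\newblock {\em Topology}, 34:731--758, 1995.

\bibitem[CP97]{CP97}
M. C\'ardenas and E.~K. Pedersen.
\newblock On the Karoubi filtration of a category.
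\newblock {\em $K$-Theory}, 12:165--191, 1997.

\bibitem[CS74]{CS}
S.~E. Cappell and J.~L. Shaneson.
\newblock The codimension two placement problem and homology equivalent manifolds.
\newblock {\em Ann. of Math. (2)}, 99:277--348, 1974.

\bibitem[Da00]{Da}
M.~W. Davis.
\newblock Poincar\'e duality groups.
\newblock In {\em Surveys on surgery theory, Vol. 1}, volume 145 of {\em Ann. of
Math. Stud.}, pages 167--193. Princeton Univ. Press, 2000.

\bibitem[Dr75]{Dr}
A.~W.~M. Dress.
\newblock Induction and structure theorems for orthogonal representations of
finite groups.
\newblock {\em Ann. of Math. (2)}, 102:291--325, 1975.

\bibitem[Fo09]{Fo09}
J. Fowler.
\newblock {\em Poincar\'e duality groups and homology manifolds}.
\newblock PhD thesis, University of Chicago, 2009.

\bibitem[Fo12]{Fo12}
J. Fowler.
\newblock Finiteness properties for some rational Poincar\'e duality groups.
\newblock {\em Illinois J. Math.}, 56:281--299, 2012.

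\bibitem[FP95]{FP}
S.~C. Ferry and E.~K. Pedersen.
\newblock Epsilon surgery theory.
\newblock In {\em Novikov conjectures, index theorems and rigidity, Vol. 2},
volume 227 of {\em London Math. Soc. Lecture Note Ser.}, pages 167--226.
Cambridge Univ. Press, 1995.

\bibitem[FW91]{FW}
S.~C. Ferry and S. Weinberger.
\newblock Curvature, tangentiality, and controlled topology.
\newblock {\em Invent. Math.}, 105:401--414, 1991.

\bibitem[HP91]{HP}
I. Hambleton and E.~K. Pedersen.
\newblock Bounded surgery and dihedral group actions on spheres.
\newblock {\em J. Amer. Math. Soc.}, 4:105--126, 1991.

\bibitem[Il78]{Il}
S. Illman.
\newblock Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group.
\newblock {\em Math. Ann.}, 233:199--220, 1978.

\bibitem[PW85]{PW85}
E.~K. Pedersen and C.~A. Weibel.
\newblock A nonconnective delooping of algebraic $K$-theory.
\newblock In {\em Algebraic and geometric topology}, volume 1126 of {\em Lecture
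Notes in Math.}, pages 166--181. Springer, 1985.

\bibitem[PW89]{PW89}
E.~K. Pedersen and C.~A. Weibel.
\newblock $K$-theory homology of spaces.
\newblock In {\em Algebraic topology}, volume 1370 of {\em Lecture Notes in
Math.}, pages 346--361. Springer, 1989.

\bibitem[Ra80]{Ra80}
A. Ranicki.
\newblock The algebraic theory of surgery I, II.
\newblock {\em Proc. London Math. Soc. (3)}, 40:87--283, 1980.

\bibitem[Ra81]{Ra81}
A. Ranicki.
\newblock {\em Exact sequences in the algebraic theory of surgery}, volume 26 of
{\em Mathematical Notes}.
\newblock Princeton Univ. Press, 1981.

\bibitem[Ra85]{Ra85}
A. Ranicki.
\newblock The algebraic theory of finiteness obstruction.
\newblock {\em Math. Scand.}, 57:105--126, 1985.

\bibitem[Ra92]{Ra92}
A. Ranicki.
\newblock {\em Lower $K$- and $L$-theory}, volume 178 of {\em London Math. Soc.
Lecture Note Ser.}
\newblock Cambridge Univ. Press, 1992.

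\bibitem[tD70]{tD}
T. tom Dieck.
\newblock Bordism of $G$-manifolds and integrality theorems.
\newblock {\em Topology}, 9:345--358, 1970.

\bibitem[We23]{We}
S. Weinberger.
\newblock {\em Variations on a theme of Borel}, volume 213 of {\em Cambridge
Tracts in Mathematics}.
\newblock Cambridge Univ. Press, 2023.

\end{thebibliography}
\end{document}
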